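\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem*{question}{Problem}
\theoremstyle{remark}
\newtheorem{zb}[dfn]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\word}[1]{\textbf{#1}}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bsig}{\boldsymbol\sigma}
\DeclareMathOperator{\St}{St}
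\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\title{Schubert varieties of subspace arrangements in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Schubert variety of a subspace arrangement, introduced by Crowley, Simpson and Wang, is an equivariant compactification of a vector space whose orbits are indexed by the combinatorial flats of a polymatroid. It was constructed only in characteristic $0$, and only the support of its Chow class was known.

We construct such varieties in every characteristic, using new actions of vector groups on weighted projective spaces. We also prove the conjecture that, in characteristic $0$, the coefficients of the Chow class are products of binomial coefficients. This formula holds exactly when the subspace is polymatroid general. In that case we show that the variety is arithmetically Cohen--Macaulay, find its minimal equations and all its multigraded Betti numbers, and decide when it is normal.
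\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $\K$ be an algebraically closed field of characteristic $p\geq 0$. The closure in $(\P^1)^N$ of a linear subspace $V\subset\K^N$ is the Schubert variety of a hyperplane arrangement. By work of Ardila--Boocher \cite{AB16} and Huh--Wang \cite{HW17}, it is governed by the matroid of $V$, whatever the value of $p$:
\begin{itemize}
\item its $V$-orbits are affine spaces, and they form the lattice of flats,
\item its Chow class is a sum over bases, with all coefficients $1$, and
\item its equations are indexed by circuits, and its Betti numbers are matroid invariants.
\end{itemize}

\subsection{}
Now let $V$ be a $d$-dimensional subspace of $\K^\bn=\K^{n_1}\times\cdots\times\K^{n_N}$. It realizes the polymatroid $P$ on $E=\{1,\dots,N\}$ with $\rk(A)=\dim\pi_A(V)$, where $\pi_A$ is the projection to the factors in $A$. A multiset $\bb\in\Z_{\geq0}^E$ is \word{independent} if $\sum_{i\in A}b_i\leq\rk(A)$ for each $A\subset E$. The maximal independent multisets below a multiset $\bs\leq\bn$ are its \word{bases}, and their common size is $\rk(\bs)$. The bases of $P$ are those of $\bn$. Following Crowley, Simpson and Wang \cite{CSW25}, we call $\bs$ a \word{combinatorial flat} if increasing any entry $s_i<n_i$ increases the rank.

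Let $\St_k\subset\K^n$ be the subspace $a_1=\dots=a_k=0$, and put $\St_\bs=\prod_i\St_{s_i}$. The subspace $V$ is \word{polymatroid general}, or \word{p.g.}, if $\codim_V(V\cap\St_\bs)=\rk(\bs)$ for all $\bs\leq\bn$. This can always be arranged by changing coordinates in each factor.

In characteristic $0$, Hassett and Tschinkel \cite{HT99} found an action of $\K^n$ on $\P^n$ with finitely many orbits. The main geometric theorem of \cite{CSW25}, Theorem 1.3 there, concerns the closure $Y_V$ of a p.g.\ subspace in the resulting compactification $\P^\bn$ of $\K^\bn$. It says that the $V$-orbits in $Y_V$ are affine spaces forming the lattice of combinatorial flats, and that the Chow class of each orbit closure is a sum over bases with unspecified positive coefficients. We remove the hypothesis on the characteristic and determine those coefficients.

\begin{thm}\label{main}
For each $n$ there are a weighted projective space $X^n\supset\K^n$, on which $\K^n$ acts with orbits $O_0,\dots,O_{n-1},O_n=\K^n$, and positive integers $\gamma_n(0),\dots,\gamma_n(n)$, with the following properties.

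Let $V\subset\K^\bn$ be polymatroid general, and let $Y_V$ be its closure in $\prod_iX^{n_i}$. Then $Y_V$ meets $O_\bs:=\prod_iO_{s_i}$ exactly when $\bs$ is a combinatorial flat. For combinatorial flats $\bs$ and $\bs'$:
\begin{enumerate}
\item $Y_V\cap O_\bs\cong\A^{\rk(\bs)}$, and $V$ acts transitively on it;
\item $Y_V\cap O_{\bs'}$ lies in the closure of $Y_V\cap O_\bs$ exactly when $\bs'\leq\bs$;
\item in the Chow group of $\prod_iX^{n_i}$,
\[
[\overline{Y_V\cap O_\bs}]=\sum_{\bb\text{ basis of }\bs}\Big(\prod_{i\,:\,s_i=n_i}\gamma_{n_i}(b_i)\Big)[\overline{O_\bb}].
\]
\end{enumerate}
If $p=0$ or $p>n$, then $X^n$ is $\P^n$ with the Hassett--Tschinkel action, and $\gamma_n(k)=\binom nk$.
\end{thm}

In particular, in characteristic $0$,
\[
[Y_V]=\sum_{\bb\text{ basis of }P}\binom{n_1}{b_1}\cdots\binom{n_N}{b_N}[\P^\bb],
\]
as conjectured in \cite[\S5.4]{CSW25}. These numbers are also the constants left undetermined in the presentation of $H^*(Y_V;\mathbb Q)$ in \cite[\S4.8]{CSW25}, so that ring depends only on $P$ and $\bn$.

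For $p>0$, Theorem \ref{main} solves the problem posed in \cite[\S5.1]{CSW25}, which asks only for an affine paving with the right poset. Keeping the group action forces a change of ambient space: when $0<p\leq n$, every action of $\K^n$ on $\P^n$ has infinitely many orbits (Proposition \ref{impossible}). We show that this obstruction disappears if the action may involve $p$th roots of the coordinates. Clearing the roots produces $X^n$, whose weights are powers of $p$.

\subsection{}\label{introtheta}
The Hassett--Tschinkel compactification belongs to a family that exists in all characteristics. Choose nonzero scalars $\theta_j$ for $1\leq j\leq\max_in_i$, and define an open embedding $\iota:\K^n\to\P^n$, $a\mapsto[f_0:\dots:f_n]$, by
\[
f_0=1,\qquad \theta_jf_j=\sum_{k=1}^j\theta_ka_kf_{j-k}.
\]
Apply $\iota$ in each factor, and let $Y_V^\theta\subset\P^\bn$ be the closure of $\iota(V)$. The choice $\theta_j=j$ gives the truncated exponential, and then $Y_V^\theta$ is the variety of \cite{CSW25}. The choice $\theta_j=1$ is available for every $p$.

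The \word{multisymmetric lift} $\widetilde P$ is the matroid on $\{(i,j):i\in E,\ 1\leq j\leq n_i\}$ in which a set with $s_i$ elements in the $i$th block has rank $\rk(\bs)$. We say that such a set \word{represents} $\bs$. Put $\binom\bn\bk=\prod_i\binom{n_i}{k_i}$ and
\[
\mu(\bk)=\Big|\sum_{\bb\text{ independent}}(-1)^{|\bb|}\binom\bk\bb\Big|.
\]

\begin{thm}\label{algebra}
Let $V\subset\K^\bn$ be polymatroid general, and let $I$ be the ideal of $Y^\theta_V$ in the $\Z^E$-graded coordinate ring $R$ of $\P^\bn$.
\begin{enumerate}
\item The conclusions of Theorem \ref{main}, other than the action of $V$, hold for $Y_V^\theta\subset\P^\bn$ with $\gamma_n(k)=\binom nk$.
\item The ring $R/I$ is Cohen--Macaulay, and
\[
\dim\Tor^R_m(R/I,\K)_\bk=\begin{cases}\binom\bn\bk\mu(\bk),&\text{if $\mathbf 0\leq\bk\leq\bn$ and $m=|\bk|-\rk(\bk)$,}\\0,&\text{otherwise.}\end{cases}
\]
\item The ideal $I$ is minimally generated by the determinants $\Delta_C$ of Section \ref{sec:equations}, one for each circuit $C$ of $\widetilde P$.
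\item The variety $Y_V^\theta$ is normal if and only if every combinatorial flat $\bs$ of rank $d-1$ satisfies
\[
\sum_{i\,:\,s_i>0}(n_i-s_i)\leq1.
\]
\end{enumerate}
\end{thm}

This answers the three problems in \cite[\S\S5.2--5.3]{CSW25}. The count of minimal equations in (iii) was observed there in examples. Finally, the class formula characterizes polymatroid generality, so that hypothesis cannot be weakened.

\begin{thm}\label{converse}
For any subspace $V\subset\K^\bn$ and any basis $\bb$ of its polymatroid, the coefficient of $[\P^\bb]$ in $[Y_V^\theta]$ is at most $\binom\bn\bb$. Equality holds for all bases if and only if $V$ is polymatroid general.
\end{thm}

The proofs compare $Y_V$ with the ordinary closure of $V$ in a product of projective spaces, for which we rely on theorems of Li \cite{Li18} and Brion \cite{Bri03}. The map $\iota$ is a determinantal Cremona transformation, and binomial multidegrees of such maps are classical; see \cite{GP06}. We compute Betti numbers by the Kempf--Lascoux--Weyman technique \cite[Chapter 5]{Wey03}, which Berget and Fink \cite{BF24} applied to varieties attached to pairs of matroids.

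\subsection{Organization}
Section \ref{sec:poly} collects facts on polymatroids. In Section \ref{sec:flag} we isolate the property of the ambient space that we need, and construct the spaces $X^n$. Theorems \ref{main} and \ref{converse} are proved in Section \ref{sec:schubert}, and Theorem \ref{algebra} is completed in Section \ref{sec:algebra}. Section \ref{sec:problems} lists what remains open.

\subsection{Notation}
Multisets are boldface and are compared entrywise. We write $|\bs|$ for the sum of the entries, $\bs_A$ for the restriction to $A$, $\supp\bs$ for the support, and $\be_i$ for the standard basis vectors. For $\bs\leq\bn$, set $F(\bs)=\{i:s_i=n_i\}$. The polymatroid $P|_A$ is that of $\pi_A(V)$. Varieties are irreducible. Intersections with the sets $O_\bs$, orbits and stabilizers carry their reduced structures.

An \word{arc} in a vector space $V$ is an element $v\in V\otimes\K((\epsilon))$. We write $\nu(v)$ for the order of its pole, with $\nu(v)=0$ if there is none. Every point of a projective compactification of $V$ is the limit of an arc.

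\section{Polymatroids}\label{sec:poly}
We put the definitions of \cite{CSW25} into the forms used below.

\subsection{}
By \cite[\S\S2.3 and 3.1]{CSW25}, the rank of $\bs\leq\bn$ is
\begin{equation}\label{minformula}
\rk(\bs)=\min_{A\subset E}\big(\rk(A)+|\bs_{E\setminus A}|\big).
\end{equation}
Most of the next lemma can be found in \cite[\S3.1]{CSW25}.

\begin{lem}\label{flats}
Let $\bs\leq\bn$ and $F=F(\bs)$. Then $\bs$ is a combinatorial flat if and only if
\begin{equation}\label{flatineq}
\rk(F)+|\bs_{A\setminus F}|<\rk(A)\quad\text{for all }A\supsetneq F.
\end{equation}
In that case $\rk(\bs)=\rk(F)+|\bs_{E\setminus F}|$, and $\bb$ is a basis of $\bs$ if and only if $\bb_F$ is a basis of $P|_F$ and $\bb_{E\setminus F}=\bs_{E\setminus F}$. Moreover, $\bs_G$ is then a combinatorial flat of $P|_G$ for every $G\supset F$.
\end{lem}
\begin{proof}
For $i\notin F$, we have $\rk(\bs+\be_i)=\rk(\bs)$ exactly when $i$ lies in some minimizer of \eqref{minformula}. If $A$ is a minimizer, so is $A\cup F$, because $\rk(\{i\})\leq n_i$. Hence $\bs$ is a combinatorial flat exactly when $F$ is the only minimizer containing $F$. This gives \eqref{flatineq}, the rank formula and the last assertion.

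A basis $\bb$ of $\bs$ has $|\bb_F|\leq\rk(F)$ and $\bb\leq\bs$, so the rank formula forces it to have the stated form. Conversely, a multiset of that form is independent, since
\[
|\bb_A|\leq\rk(A\cap F)+\rk(A\cup F)-\rk(F)\leq\rk(A).\qedhere
\]
\end{proof}

\begin{lem}\label{coloops}
Let $K$ represent $\bk$. If $\widetilde P|_K$ has a coloop, then $\mu(\bk)=0$. If it has none, then $\rk(\bk)=\rk(\supp\bk)$. If $K$ is empty or a circuit, then $\mu(\bk)=1$.
\end{lem}
\begin{proof}
The sum defining $\mu(\bk)$ is $\sum(-1)^{|J|}$ over independent sets $J\subset K$, which gives the first and last claims. If a minimizer of \eqref{minformula} for $\bk$ omits some $i\in\supp\bk$, then $\rk(\bk-\be_i)<\rk(\bk)$, so there is a coloop. This gives the second claim.
\end{proof}

\subsection{}
The group $\mathcal G=\prod_i\GL_{n_i}$ acts on subspaces of $\K^\bn$ without changing their polymatroids. A general translate of any subspace is p.g.\ \cite[\S4.6]{CSW25}.

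\begin{lem}\label{pg}
The subspace $V$ is p.g.\ if and only if $V\cap\St_\bb=0$ for each basis $\bb$ of $P$. If $V$ is p.g., so is every $\pi_A(V)$.
\end{lem}
\begin{proof}
The condition on bases is clearly necessary. If it holds, then $V\to\K^\bn/\St_\bb$ is onto for every independent $\bb$, so $\codim_V(V\cap\St_\bs)\geq\rk(\bs)$ for every $\bs$. The opposite inequality follows from \eqref{minformula}. For the second claim, apply the definition to multisets supported on $A$.
\end{proof}

\section{Flag compactifications}\label{sec:flag}
We define a class of compactifications of $\K^n$ in Section \ref{sec:flagdef}, and show in Section \ref{sec:theta} that it contains the embeddings $\iota$. Sections \ref{sec:perfect} and \ref{sec:weighted} construct equivariant examples in positive characteristic.

\subsection{}\label{sec:flagdef}
Let $\Pi^n$ be the projective space with coordinates $a_0,\dots,a_n$, containing $\K^n$ as the chart $a_0=1$. For $k<n$, regard $\P(\St_k)$ as a subspace of the hyperplane $a_0=0$. The \word{depth} $\sigma(x)$ of a point of that hyperplane is the largest $k$ with $x\in\P(\St_k)$. Points of $\K^n$ are given depth $0$.

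\begin{dfn}
A \word{flag compactification} of $\K^n$ is a projective variety $X$, partitioned into locally closed cells $O_k\cong\A^k$ for $0\leq k\leq n$, with $O_n=\K^n$ and $\overline{O_k}=O_0\cup\dots\cup O_k$, such that the closure $\Gamma\subset\Pi^n\times X$ of the diagonal copy of $\K^n$ satisfies
\begin{equation}\label{tame}
\Gamma\setminus\K^n\subset\bigcup_{k<n}\P(\St_k)\times O_k.
\end{equation}
It is \word{equivariant} if translation extends to an action of $\K^n$ on $X$ for which each $O_k$ is an orbit with stabilizer $\St_k$.
\end{dfn}

Condition \eqref{tame} says that an arc converging to a point of $O_k$, with $k<n$, has its leading coefficient in $\St_k$.

The Chow group $A_k(X)$ is generated by $[\overline{O_k}]$ \cite[Example 1.9.1]{Ful98}, which has infinite order because $X$ is projective. Let $h$ be the hyperplane class of $\Pi^n$ and $\pr:\Gamma\to X$ the projection. Define integers $\gamma_X(k)$ by
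\[
\pr_*(h^{n-k}\cap[\Gamma])=\gamma_X(k)\,[\overline{O_k}].
\]

\subsection{}\label{sec:theta}
We describe the graph of $\iota$. Write $a=\sum_{j=1}^na_jt^j$ and $f=\sum_{j=0}^nf_jt^j$ in $\K[t]/(t^{n+1})$. Let $D$ be the linear operator with $D1=0$ and $Dt^j=\theta_jt^j$. The coefficients of $a_0\,Df-(Da)f$ are the bilinear forms
\begin{equation}\label{graph}
g_j=\theta_ja_0f_j-\sum_{k=1}^j\theta_ka_kf_{j-k},\qquad1\leq j\leq n.
\end{equation}
Let $O_k\subset\P^n$ consist of those $f$ that vanish to order exactly $n-k$ at $t=0$, and write $\P^k=\overline{O_k}$.

\begin{lem}\label{theta}
The embedding $\iota$ makes $\P^n$ a flag compactification with $\gamma_{\P^n}(k)=\binom nk$. The scheme $g_1=\dots=g_n=0$ is $\Gamma$, and \eqref{tame} is an equality. If $p=0$ or $p>n$, the choice $\theta_j=j$ is equivariant.
\end{lem}
\begin{proof}
Where $a_0\neq0$, the equations define the graph of $\iota$. This map is an isomorphism onto $O_n$, since $f_j-a_j$ is a polynomial in $a_1,\dots,a_{j-1}$. At a point with $a_0=0$ and depth $k$, the polynomial $Da$ has order $k+1$, so the equations say that $f\in\overline{O_k}$. The part of the zero scheme over $a_0=0$ is therefore the right side of \eqref{tame}, of dimension $n-1$.

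Every component of the zero scheme has dimension at least $n$. It is thus an irreducible, generically reduced complete intersection, and so equals $\Gamma$. Its class is $(h+y)^n$, where $y$ is the hyperplane class of $\P^n$, whence $\gamma_{\P^n}(k)=\binom nk$.

For $\theta_j=j$ we have $D=t\,d/dt$ and $\iota(a)=\exp(a)$. Multiplication by $\exp(a)$ is the Hassett--Tschinkel action. It is transitive on $O_k$, with stabilizer $\St_k$.
\end{proof}

\begin{prop}\label{impossible}
If $0<p\leq n$, every algebraic action of $\K^n$ on $\P^n$ has infinitely many orbits.
\end{prop}
\begin{proof}
The action is given by matrices that are unitriangular with respect to some flag $0=L_0\subset\dots\subset L_{n+1}$. Suppose there are finitely many orbits. Then the action on each $\P(L_{j+1}/L_{j-1})$ is nontrivial, so a general element $g$ has all its superdiagonal entries nonzero. Hence $(g-1)^n\neq0$. But $(g-1)^p=g^p-1=0$.
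\end{proof}

\subsection{}\label{sec:perfect}
Assume $p>0$ for the rest of Section \ref{sec:flag}. A \word{perfect polynomial} is a polynomial over $\mathbb F_p$ with exponents in $\Z[1/p]_{\geq0}$. Perfect polynomials define functions on affine spaces over $\K$, are determined by those functions, and are closed under substitution. Their degrees lie in $\Z[1/p]$ and obey the usual rules.

Call a map $\Phi:\K^n\to\K^n$ \word{$Q$-triangular}, for $Q$ a power of $p$, if each $\Phi_j(a)-a_j^Q$ is a perfect polynomial in $a_1,\dots,a_{j-1}$. Such a map is bijective, and the $j$th component of its inverse is a perfect polynomial in the first $j$ variables.

\begin{lem}\label{perfect}
There are actions $\rho_n$ of the group $\K^n$ on the set $\K^{n+1}$, for $n\geq0$, with the following properties.
\begin{enumerate}
\item For $0\leq j\leq n$, the difference $(\rho_n(c)x)_j-x_j$ is a perfect polynomial in $c_1,\dots,c_j$ and $x_0,\dots,x_{j-1}$, homogeneous of degree $1$ in $x$. In particular, $x_0$ is invariant.
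\item For $n\geq1$, the map $\rho_n(c)$ acts on the hyperplane $x_0=0$ as $\rho_{n-1}(c_1,\dots,c_{n-1})$.
\item We have $\rho_n(c)(1,0,\dots,0)=(1,\Phi(c))$, where $\Phi$ is $Q$-triangular for some $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\rho_0$ be trivial, and suppose $\rho_{n-1}$ is given. Regard it as an action $\rho$ of $\K^n$ on the space $\K^n$ with coordinates $x_1,\dots,x_n$, in which the last factor of the group acts trivially. After this shift of indices, $(\rho(c)x)_j-x_j$ involves only $c_l$ and $x_l$ with $l<j$.

Let $\kappa\geq0$ bound the degree of $\rho(c)x$ in $c$. Let $q$ be a power of $p$ that clears the denominators of all exponents in $\rho$. Choose a power $Q>2\kappa q$ of $p$. In the spirit of the Lang map, set
\[
\Phi(a)=\rho(a)\,a^Q,\qquad\text{where }a^Q=(a_1^Q,\dots,a_n^Q).
\]
This map is $Q$-triangular and fixes $0$. Transport translation through it:
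\[
c*x=\Phi(c+\Phi^{-1}(x)).
\]
Since $(c_j+a_j)^Q-a_j^Q=c_j^Q$, the difference $(c*x)_j-x_j$ is a perfect polynomial in $c_1,\dots,c_j$ and $x_1,\dots,x_{j-1}$.

We claim that $c*x-\rho(c)x$ has degree less than $1$ in $x$. Put $a=\Phi^{-1}(x)$, and let $\delta$ be the largest degree in $x$ of a component of $a$. The identity $a^Q=\rho(-a)x$ gives $Q\delta\leq\kappa\delta+1$, so $\delta\leq1/(Q-\kappa)$. Next,
\[
c*x-\rho(c)x=\rho(c+a)(a^Q+c^Q)-\rho(c+a)(a^Q).
\]
For independent variables $u,y,z$, each component of $\rho(u)(y+z)-\rho(u)y$ is a homogeneous polynomial of degree $q$ in the $y_l^{1/q}$ and $z_l^{1/q}$ that vanishes at $z=0$. It therefore has degree at most $1-1/q$ in $y$. It has degree at most $\kappa$ in $u$. Substituting $u=c+a$, $y=a^Q$ and $z=c^Q$, we obtain degree in $x$ at most
\[
\Big(\kappa+Q-\frac Qq\Big)\delta\leq\frac{\kappa+Q-Q/q}{Q-\kappa}<1.
\]
This proves the claim.

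By the claim, the homogenization
\[
\rho_n(c)(x_0,x)=\big(x_0,\ x_0\cdot(c*(x/x_0))\big)
\]
is given by perfect polynomials and restricts to $\rho(c)$ on $x_0=0$. It is an action both on $x_0\neq0$ and on $x_0=0$. Properties (i) and (ii) have been checked, and (iii) holds because $c*0=\Phi(c)$.
\end{proof}

\subsection{}\label{sec:weighted}
We turn $\rho_n$ into an algebraic action, and then arrange \eqref{tame}.

\begin{prop}\label{weighted}
There are powers $w_1\leq\dots\leq w_n$ of $p$ such that $\P(1,w_1,\dots,w_n)$ is an equivariant flag compactification of $\K^n$.
\end{prop}
\begin{proof}
We may assume $n\geq1$. Take $\Phi$ and $Q$ from Lemma \ref{perfect}(iii). Let $r=(r_1,\dots,r_n)$ be a decreasing sequence of powers of $p$, and write $a^r=(a_j^{r_j})_j$. If all ratios $r_j/r_{j+1}$ are large enough, then
\[
z_j:=\Phi_j(a^r)^{1/(Qr_j)}=a_j+(\text{an ordinary polynomial in }a_1,\dots,a_{j-1}).
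\]
So $z_1,\dots,z_n$ are coordinates on $\K^n$, and translation by $c$ is given in them by ordinary polynomials in $c$ and $z$. The $j$th of these polynomials is
\[
\big(\rho_n(c^r)(1,z_1^{Qr_1},\dots,z_n^{Qr_n})\big)_j^{1/(Qr_j)}.
\]
Give $z_l$ the weight $w_l=r_1/r_l$. By homogeneity of $\rho_n$, the displayed polynomial has weighted degree at most $w_j$. Homogenizing with a variable $z_0$ of weight $w_0=1$ extends translation to an algebraic action on $X_r=\P(1,w_1,\dots,w_n)$. The bijective morphism
\[
\beta_r:X_r\to\P^n,\qquad z\mapsto[z_0^{Qr_1}:z_1^{Qr_1}:\dots:z_n^{Qr_n}],
\]
carries the action of $c$ to $\rho_n(c^r)$. By Lemma \ref{perfect}(ii) and (iii), the orbits are
\[
O_k=\{z_0=\dots=z_{n-k-1}=0,\ z_{n-k}\neq0\},
\]
with stabilizers $\St_k$. Since $w_{n-k}$ divides all later weights, $O_k\cong\A^k$.

It remains to obtain \eqref{tame}, which is automatic for $k=0$. We first find a power $M$ of $p$ such that, for $1\leq k<n$, every arc $a$ converging in $X_r$ to a point of $O_k$ satisfies
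\begin{equation}\label{growth}
\nu(a_l)<M\max_{j>k}\nu(a_j)\quad\text{for all }l.
\end{equation}
Fix $k$, and let $W=\K^k\times0$ and $\Omega=X_r\setminus\overline{O_{k-1}}$. All $W$-orbits in $\Omega$ have dimension $k$, so the orbit $W$ is closed in $\Omega$. The automorphism $(y,c)\mapsto(c\cdot y,c)$ of $\Omega\times\St_k$ carries $W\times\St_k$ onto the graph of the coordinate projection $\K^n\to\St_k$. That graph is therefore closed in $\Omega\times\St_k$.

Let $\Omega'$ be the closure of the graph in $\Omega\times\P(\K\oplus\St_k)$, and let $H$ be the Cartier divisor on $\Omega'$ pulled back from the hyperplane at infinity. We have shown that $\Omega'\setminus H=\K^n$. Hence every $a_l$ is a section of $\cO((M-1)H)$ for large $M$. An arc converging to a point of $O_k$ also converges in $\Omega'$, to a point of $H$, and it meets $H$ to order $\max_{j>k}\nu(a_j)>0$. This proves \eqref{growth}.

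Now put $r'_j=r_jM^{n-j}$, and suppose that an arc $a$ converges in $X_{r'}$ to a point of $O_k$. The arc $(a_j^{M^{n-j}})_j$ has the same image under $\beta_r$ as $a$ has under $\beta_{r'}$, so it converges in $X_r$ to a point of $O_k$. Applying \eqref{growth} to it gives
\[
M^{n-l}\nu(a_l)<M^{n-k}\max_{j>k}\nu(a_j).
\]
Thus $\nu(a_l)<\max_{j>k}\nu(a_j)$ for $l\leq k$, and the leading coefficient of $a$ lies in $\St_k$. So $X_{r'}$ satisfies \eqref{tame}.
\end{proof}

\begin{zb}
For $n=2$, the construction of $X_r$ with $r=(Q,1)$ gives $\P(1,1,Q)$, with $z_1=a_1$ and $z_2=a_2+a_1^{Q+1}$. The element $c$ acts by
\[
z_1\mapsto z_1+c_1z_0,\qquad z_2\mapsto z_2+c_1z_1^Q+c_1^Qz_0^{Q-1}z_1+(c_2+c_1^{Q+1})z_0^Q.
\]
On the boundary $z_0=0$, it translates the coordinate $z_2/z_1^Q$ by $c_1$.
\end{zb}

\section{Schubert varieties of subspace arrangements}\label{sec:schubert}
We study the closure of $V$ in any product of flag compactifications. Section \ref{sec:linear} gives a dimension estimate, from which we deduce the stratification in Section \ref{sec:strata} and the Chow class in Section \ref{sec:class}. Section \ref{sec:converse} treats subspaces that are not p.g.

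\subsection{}\label{sec:linear}
Let $\overline V$ be the closure of $V$ in $\Pi^\bn=\prod_i\Pi^{n_i}$. It is the closed image of $\P(\K\oplus V)$ under a collection of linear projections. Li's formula \cite[Theorem 1.1]{Li18} gives
\begin{equation}\label{li}
[\overline V]=\sum_{\bb\text{ basis of }P}[\Pi^\bb],
\end{equation}
where $\Pi^\bb$ is a product of linear subspaces of dimensions $b_i$. For $x\in\Pi^\bn$, let $\bsig(x)=(\sigma(x_i))_i$, and call $\{i:x_i\in\K^{n_i}\}$ the \word{finite set} of $x$.

\begin{lem}\label{key}
Let $V$ be p.g.\ and $F\subsetneq E$. Suppose that the set of $x\in\overline V$ with finite set $F$ and $\bsig(x)=\bsig$ is nonempty. Then $\rk(F)+|\bsig|<d$, and this set has dimension less than $d-|\bsig|$.
\end{lem}
\begin{proof}
Write such a point $x$ as the limit of an arc $v=(v_i)_{i\in E}$ in $V$. Let $\nu_1<\dots<\nu_m$ be the positive values among the $\nu(v_i)$; note that $m\geq1$. Put
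\[
F_0=F,\qquad F_l=\{i:\nu(v_i)\leq\nu_l\},\qquad B_l=F_l\setminus F_{l-1}.
\]
The constant coefficient of $v$ shows that $\pi_F(x)\in\pi_F(V)$. For $1\leq l\leq m$, the coefficient $w\in V$ of $\epsilon^{-\nu_l}$ satisfies $w_i=0$ for $i\in F_{l-1}$, and $x_i=[0:w_i]$ for $i\in B_l$.

Let $\bu$ be the multiset on $F_l$ that equals $\bn$ on $F_{l-1}$ and $\bsig$ on $B_l$. Then $\pi_{F_l}(w)$ lies in $T_l:=\pi_{F_l}(V)\cap\St_\bu$, but in no $\St_{\bu+\be_i}$ with $i\in B_l$. Since $\pi_{F_l}(V)$ is p.g., $\bu$ is a combinatorial flat of $P|_{F_l}$. By Lemma \ref{flats},
\[
1\leq\dim T_l=\rk(F_l)-\rk(F_{l-1})-|\bsig_{B_l}|.
\]
Summing over $l$ proves the first claim. The point $x$ lies in the image of an open subset of $\pi_F(V)\times\prod_l\P(T_l)$, which has dimension $d-|\bsig|-m$. There are finitely many chains $(F_l)$, so the second claim follows.
\end{proof}

\subsection{}\label{sec:strata}
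In this subsection and the next, $V$ is p.g., $X_i$ is a flag compactification of $\K^{n_i}$ with graph $\Gamma_i$, and $Y_V$ is the closure of $V$ in $X=\prod_iX_i$. For $\bs\leq\bn$ and $F=F(\bs)$, put
\[
U_\bs=\pi_F(V)\times\prod_{i\notin F}O_{s_i},\qquad\text{so that}\qquad\overline{U_\bs}=Y_{\pi_F(V)}\times\prod_{i\notin F}\overline{O_{s_i}}.
\]
Projecting to the factors in $F$ shows that $Y_V\cap O_\bs\subset U_\bs$. In characteristic $0$, these products were identified with the strata in \cite[\S4.7]{CSW25} by means of the group action. The arguments below need no action.

\begin{lem}\label{avoid}
If $Y_V$ meets $O_\bs$, then $\bs$ is a combinatorial flat.
\end{lem}
\begin{proof}
Take an arc in $V$ that converges in $X$ to a point of $O_\bs$, and let $x$ be its limit in $\overline V$. By \eqref{tame}, $x$ has finite set $F=F(\bs)$, and $\sigma(x_i)\geq s_i$ for $i\notin F$. For $A\supsetneq F$, Lemma \ref{key} applied to $\pi_A(V)$ and $\pi_A(x)$ gives \eqref{flatineq}.
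\end{proof}

\begin{lem}\label{coatom}
If $\bu$ is maximal among the combinatorial flats other than $\bn$, then $U_\bu\subset Y_V$.
\end{lem}
\begin{proof}
Let $G=F(\bu)$ and $m=|\bu_{E\setminus G}|$, and fix $v\in V$. It suffices to show that $Y_V$ contains the $m$-dimensional variety
\[
B=\{\pi_G(v)\}\times\prod_{i\notin G}\overline{O_{u_i}}.
\]
Suppose it does not, so that $\dim(B\cap Y_V)<m$. For each $i\notin G$, embed $X_i$ in a projective space and choose $u_i$ general hyperplanes through $v_i$. Let $\Lambda\subset X$ be the intersection of the preimages of all $m$ hyperplanes. The only base point in $X_i$ is $v_i$, which lies outside $\overline{O_{u_i}}$. Hence $\Lambda$ misses $B\cap Y_V$, and $\pi_i(\Lambda)$ misses $O_k$ whenever $i\notin G$ and $k<u_i$.

The closure of $v+(V\cap\ker\pi_G)$ in $X$ has dimension $d-\rk(G)$, which exceeds $m$ by \eqref{flatineq}. Its intersection with $\Lambda$ contains $v$, and therefore contains a complete curve. This curve has a point $y$ outside the affine space $\K^\bn$. If $y\in O_{\bu'}$, then $\bu\leq\bu'\neq\bn$, and $\bu'$ is a combinatorial flat by Lemma \ref{avoid}. So $\bu'=\bu$ and $y\in B\cap Y_V\cap\Lambda$, a contradiction.
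\end{proof}

\begin{prop}\label{strata}
For each combinatorial flat $\bs$, we have $Y_V\cap O_\bs=U_\bs\cong\A^{\rk(\bs)}$. For combinatorial flats $\bs$ and $\bu$, we have $U_\bs\subset\overline{U_\bu}$ if and only if $\bs\leq\bu$.
\end{prop}
\begin{proof}
We induct on $N$, the case $N=0$ being trivial. Suppose $\bs\leq\bu\neq\bn$, and let $G=F(\bu)\subsetneq E$. By Lemma \ref{flats}, $\bs_G$ is a combinatorial flat of $P|_G$. By induction $U_{\bs_G}\subset Y_{\pi_G(V)}$, and so $U_\bs\subset\overline{U_\bu}$.

Choosing $\bu$ maximal and applying Lemma \ref{coatom} shows that $U_\bs\subset Y_V=\overline{U_\bn}$. Hence $Y_V\cap O_\bs=U_\bs$, which is an affine space of dimension $\rk(\bs)$ by Lemma \ref{flats}. Finally, $U_\bs\subset\overline{U_\bu}$ implies $\bs\leq\bu$, since $\overline{U_\bu}\subset\overline{O_\bu}$.
\end{proof}

\subsection{}\label{sec:class}
We compute the class of $Y_V$ by transporting \eqref{li} through the graphs.

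\begin{prop}\label{class}
In $A_d(X)$,
\[
[Y_V]=\sum_{\bb\text{ basis of }P}\ \prod_{i\in E}\gamma_{X_i}(b_i)\,[\overline{O_\bb}].
\]
All the integers $\gamma_{X_i}(k)$ are positive.
\end{prop}
\begin{proof}
Let $\Gamma=\prod_i\Gamma_i$, and let $Z\subset\Gamma$ be the preimage of $\overline V$. By \eqref{tame}, the fiber of $\Gamma$ over $x\in\Pi^\bn$ has dimension at most $|\bsig(x)|$. So by Lemma \ref{key}, the part of $Z$ over $\overline V\setminus V$ has dimension less than $d$.

Since $\Pi^\bn$ is smooth, $[\overline V]$ has a refined pullback in $A_d(Z)$ \cite[\S8.1]{Ful98}. The map $\Gamma\to\Pi^\bn$ is an isomorphism over $\K^\bn$. By the dimension bound, the pullback is therefore the class of the closure of $V$ in $\Gamma$, and it pushes forward to $[Y_V]$. On the other hand, pulling $[\Pi^\bb]$ back to $\Gamma$ and pushing it to $X$ gives $\prod_i\gamma_{X_i}(b_i)[\overline{O_\bb}]$. The formula now follows from \eqref{li}.

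For positivity, apply the formula with one factor to the p.g.\ subspace $\K^k\times0\subset\K^{n_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{algebra}(i)]
Let $X^n$ be the equivariant flag compactification of Lemma \ref{theta} if $p=0$ or $p>n$, and that of Proposition \ref{weighted} otherwise. Set $\gamma_n=\gamma_{X^n}$. Lemma \ref{avoid} and Proposition \ref{strata} identify the strata and their closure order.

Let $\bs$ be a combinatorial flat and $F=F(\bs)$. The image of $V$ in $\K^\bn/\St_\bs$ lies in $\pi_F(V)\times\prod_{i\notin F}\K^{n_i}/\St_{s_i}$. Both spaces have dimension $\rk(\bs)$, so they are equal, and $V$ is transitive on $U_\bs$. For (iii), apply Proposition \ref{class} to the factor $Y_{\pi_F(V)}$ of $\overline{U_\bs}$, and use the description of the bases of $\bs$ in Lemma \ref{flats}.

Equivariance was used only for transitivity. Lemma \ref{theta} therefore gives Theorem \ref{algebra}(i) as well.
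\end{proof}

\subsection{}\label{sec:converse}
We now allow $V$ to be arbitrary, and degenerate its p.g.\ translates.

\begin{proof}[Proof of Theorem \ref{converse}]
Let $\Gamma\subset\Pi^\bn\times\P^\bn$ be the product of the graphs in Lemma \ref{theta}, and let
\[
\mathcal Z=\{(g,x,y)\in\mathcal G\times\overline V\times\P^\bn:(gx,y)\in\Gamma\}.
\]
It is cut out by $|\bn|$ equations, so each component has dimension at least $d+\dim\mathcal G$. Every fiber of $\mathcal Z\to\overline V$ has dimension $\dim\mathcal G$. Indeed, if $x_i$ is finite then $g_i$ determines $y_i$. If not, the pairs $(g_i,y_i)$ with $y_i\in O_k$ are those with $g_ix_i\in\P(\St_k)$, a condition of codimension $k$ on $g_i$. It follows that the part of $\mathcal Z$ over $V$, which is isomorphic to $\mathcal G\times V$, is dense.

Take any point $(1,x,y)\in\mathcal Z$. There is a map $\tau\mapsto(g(\tau),x(\tau),y(\tau))$ from a smooth curve $T$ to $\mathcal Z$ that takes this value at some $\tau_0$, and such that $x(\tau)\in V$ and $g(\tau)V$ is p.g.\ for general $\tau$. The closure of $\{(\tau,\iota(g(\tau)v)):\tau\in T,\ v\in V\}$ in $T\times\P^\bn$ is flat over $T$. By Theorem \ref{algebra}(i), its fibers have class $\sum_\bb\binom\bn\bb[\P^\bb]$. The fiber over $\tau_0$ has pure dimension $d$ and contains both $Y_V^\theta$ and $y$. Hence
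\[
\sum_{\bb\text{ basis of }P}\binom\bn\bb[\P^\bb]-[Y_V^\theta]
\]
is effective, and it is nonzero if $y\notin Y_V^\theta$. Effective classes on $\P^\bn$ have nonnegative coefficients. It remains only to find such a point with $y\notin Y_V^\theta$ when $V$ is not p.g.

In that case Lemma \ref{pg} gives a basis $\bb$ and a nonzero $v\in V\cap\St_\bb$. Let $F=\{i:v_i=0\}\neq E$. For $u\in V$, the arc $u+v/\epsilon$ converges to a point $x\in\overline V$ with $x_i=u_i$ for $i\in F$ and $x_i\in\P(\St_{b_i})$ for $i\notin F$. By Lemma \ref{theta}, every point of
\[
\iota(\pi_F(V))\times\prod_{i\notin F}\P^{b_i}
\]
therefore occurs as $y$. This set is disjoint from $O_\bn$ and has dimension $\rk(F)+|\bb_{E\setminus F}|\geq d$. It cannot be contained in $Y_V^\theta$.
\end{proof}

\section{Equations and singularities}\label{sec:algebra}
We complete the proof of Theorem \ref{algebra}. Throughout this section, $V$ is p.g., $Y=Y_V^\theta$ and $R=\K[f_{ij}]$. We write $g_{ij}$ for the form \eqref{graph} in the variables of the $i$th factor.

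\subsection{}
We first compute the cohomology of some line bundles on $\overline V$. By \eqref{li}, $\overline V$ is a multiplicity-free subvariety of $\Pi^\bn$. Brion's theorem \cite[Theorem 1]{Bri03}, valid in every characteristic, then says:
\begin{itemize}
\item $\overline V$ is normal and Cohen--Macaulay, and it has a flat degeneration to the reduced union of the Schubert varieties $\Pi^\bb$ appearing in \eqref{li};
\item for $L$ globally generated on $\Pi^\bn$, the map $H^0(\Pi^\bn,L)\to H^0(\overline V,L)$ is onto, and $H^j(\overline V,L)=0$ for $j>0$;
\item for $L$ ample on $\Pi^\bn$, we have $H^j(\overline V,L^{-1})=0$ for $j<d$.
\end{itemize}

\begin{lem}\label{cohomology}
For $\mathbf0\leq\bk\leq\bn$, the space $H^j(\overline V,\cO(-\bk))$ has dimension $\mu(\bk)$ if $j=\rk(\bk)$, and is zero otherwise.
\end{lem}
\begin{proof}
Let $A=\supp\bk$. Apply the second property to pullbacks of high powers of an ample bundle on $\Pi^{\bn_A}$. It shows that $R^j\pi_{A*}\cO_{\overline V}=0$ for $j>0$, and that $\pi_{A*}\cO_{\overline V}$ is the structure sheaf of $\overline{\pi_A(V)}$. By the projection formula and the third property for $\pi_A(V)$, the cohomology of $\cO_{\overline V}(-\bk)$ is concentrated in degree $\rk(A)$.

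We compute its Euler characteristic on the degeneration. Sort the monomials that do not vanish on $\bigcup_\bb\Pi^\bb$ according to the smallest Schubert variety on which they do not vanish. This gives the Hilbert polynomial
\[
\chi(\overline V,\cO(\mathbf m))=\sum_{\bb\text{ independent}}\ \prod_i\binom{m_i+b_i-1}{b_i}.
\]
Its value at $\mathbf m=-\bk$ is $\sum_\bb(-1)^{|\bb|}\binom\bk\bb=\pm\mu(\bk)$. If this is nonzero, then $\rk(A)=\rk(\bk)$ by Lemma \ref{coloops}.
\end{proof}

\subsection{}
We push forward a Koszul complex, following \cite[Chapter 5]{Wey03}. Let $\widehat Z\subset\overline V\times\Spec R$ and $Z\subset\overline V\times\P^\bn$ be the zero schemes of the $|\bn|$ forms $g_{ij}$.

\begin{lem}\label{integral}
The scheme $\widehat Z$ is integral of dimension $d+N$, and the Koszul complex of the $g_{ij}$ resolves its structure sheaf.
\end{lem}
\begin{proof}
Every component has dimension at least $d+N$. By the proof of Lemma \ref{theta}, the fiber over $x\in\overline V$ is a vector space of dimension $N+|\bsig(x)|$, and $\widehat Z$ is a vector bundle of rank $N$ over $V$. By Lemma \ref{key}, the rest of $\widehat Z$ has dimension less than $d+N$. So $\widehat Z$ is irreducible, generically reduced and of codimension $|\bn|$. Since $\overline V$ is Cohen--Macaulay, the $g_{ij}$ locally form a regular sequence. Thus $\widehat Z$ is Cohen--Macaulay, and hence reduced.
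\end{proof}

\begin{proof}[Proof of Theorem \ref{algebra}(ii)]
The $m$th term of the Koszul complex is
\[
\bigoplus_{\bk\leq\bn,\ |\bk|=m}\big(\cO_{\overline V}(-\bk)\otimes R(-\bk)\big)^{\oplus\binom\bn\bk}.
\]
Let $\mathcal T$ be the total complex of its \v Cech complex for a finite affine cover of $\overline V$. This is a bounded complex of free, nonnegatively graded $R$-modules, with $H^j(\mathcal T)=H^j(\widehat Z,\cO)$. The Koszul differentials vanish in $\mathcal T\otimes_R\K$, so
\begin{equation}\label{tor}
H^{-m}(\mathcal T\otimes_R\K)_\bk=H^{|\bk|-m}(\overline V,\cO(-\bk))^{\oplus\binom\bn\bk}.
\end{equation}
By Lemma \ref{cohomology}, this has dimension $\binom\bn\bk\mu(\bk)$ for $m=|\bk|-\rk(\bk)$, and vanishes otherwise. In particular, it vanishes for $m<0$.

If $j$ is the largest index with $H^j(\mathcal T)\neq0$, then $H^j(\mathcal T\otimes_R\K)=H^j(\mathcal T)\otimes_R\K$, which is nonzero by the graded Nakayama lemma. Hence $j=0$. So $\mathcal T$ is quasi-isomorphic to $S=H^0(\widehat Z,\cO)$, and \eqref{tor} is $\Tor_m^R(S,\K)_\bk$.

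For $m=0$ only independent $\bk$ can contribute, and by Lemma \ref{coloops} only $\bk=\mathbf0$ does, with dimension $1$. Thus $R\to S$ is onto. Since $\widehat Z$ is integral and dominates the multicone over $Y$, the kernel is $I$. This gives the Betti numbers.

Finally, $|\bk|-\rk(\bk)$ is the nullity of a set in $\widetilde P$, so it is at most $|\bn|-d=\codim I$. By the Auslander--Buchsbaum formula, $R/I$ is Cohen--Macaulay.
\end{proof}

\subsection{}\label{sec:equations}
We write down the equations. Let $C$ be a circuit of $\widetilde P$ representing $\bc$, and let $A=\supp\bc$. By Lemma \ref{coloops}, $|C|=\rk(A)+1$. This is also the dimension of
\[
W_A=\{((\lambda,v_i))_{i\in A}:\lambda\in\K,\ v\in V\}\subset\prod_{i\in A}(\K\oplus\K^{n_i}).
\]
Substituting $w\in W_A$ for the variables $a_{ik}$ turns $g_{ij}$ into a linear form $g_{ij}(w)\in R$. Fix a basis $\mathcal B$ of $W_A$, and set
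\[
\Delta_C=\det\big(g_{ij}(w)\big)_{(i,j)\in C,\ w\in\mathcal B}.
\]
This polynomial has degree $\bc$. At the point $\iota(v)$, the vector $((1,v_i))_i$ lies in the kernel of the matrix, so $\Delta_C\in I$.

\begin{proof}[Proof of Theorem \ref{algebra}(iii)]
A set of nullity $1$ without coloops is a circuit. So by part (ii) and Lemma \ref{coloops}, $I$ has $\binom\bn\bc$ minimal generators in each degree $\bc$ represented by a circuit, and no others. These degrees are the minimal dependent multisets below $\bn$, so they are pairwise incomparable, and $\dim I_\bc=\binom\bn\bc$. Exactly $\binom\bn\bc$ circuits represent $\bc$. It suffices to show that their determinants are linearly independent.

Let $M_i$ be the matrix whose $(j,k)$ entry is the coefficient of $a_{ik}$ in $g_{ij}$. This entry is a nonzero multiple of $f_{i,j-k}$ if $0\leq k\leq j$, and is zero otherwise. Put $C_i=\{j:(i,j)\in C\}$. By the Cauchy--Binet formula,
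\[
\Delta_C=\sum_K\omega_K\prod_{i\in A}\det M_i[C_i,K_i],
\]
where $K_i\subset\{0,\dots,n_i\}$ has $c_i$ elements and $\omega_K$ is a Pl\"ucker coordinate of $W_A$. We have $\omega_K=0$ if two of the $K_i$ contain $0$.

Fix $m\in A$, and put $K^\circ_m=\{0,\dots,c_m-1\}$ and $K_i^\circ=\{1,\dots,c_i\}$ for $i\neq m$. Since $\bc-\be_m$ is a basis of $P|_A$, Lemma \ref{pg} gives $\omega_{K^\circ}\neq0$.

Order the monomials of degree $\bc$ using the second indices $j$ of their variables $f_{ij}$. Prefer first a larger sum of indices in block $m$, then a larger total sum, and then a smaller sum of squares; break ties arbitrarily. Among the terms above, the first two rules select $K=K^\circ$. By the rearrangement inequality, the third selects the diagonal term of each determinant, and only that term. So the leading monomial of $\Delta_C$ is
\[
\prod_{i\in A}\prod_{l=1}^{c_i}f_{i,\,j_{il}-k_{il}},
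\]
where $j_{il}$ and $k_{il}$ list $C_i$ and $K_i^\circ$ in increasing order. For each $i$, the differences $j_{il}-k_{il}$ are nonnegative and weakly increasing in $l$. The monomial therefore determines $C$, and the $\Delta_C$ are linearly independent.
\end{proof}

\begin{zb}
Let $V\subset\mathbb C^3$ be spanned by $(1,1,1)$, with $N=1$ and $\theta_j=j$. The three quadrics computed in \cite[\S5.3]{CSW25} may be replaced by the maximal minors of
\[
\begin{pmatrix}f_1&2f_2&3f_3\\ f_0&f_1+2f_0&f_2+2f_1+3f_0\end{pmatrix}.
\]
\end{zb}

\subsection{}
We decide normality by a tangent space computation on $Z$.

\begin{proof}[Proof of Theorem \ref{algebra}(iv)]
Since $Y$ is Cohen--Macaulay, it is normal exactly when it is smooth at a general point $y\in U_\bs$ for each combinatorial flat $\bs$ of rank $d-1$. The scheme $Z$ is integral by Lemma \ref{integral}, and $\pr:Z\to Y$ is projective and birational. Localizing the equality $H^0(\widehat Z,\cO)=R/I$ gives $\pr_*\cO_Z=\cO_Y$. Outside a subset of codimension at least $2$ in $Y$, the map $\pr$ is finite, and hence an isomorphism. So we may test smoothness at the point of $Z$ above $y$.

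Let $F=F(\bs)$, let $V_F=V\cap\ker\pi_F$, and write $V=V'\oplus V_F$. Since $V$ is p.g., $V\cap\St_\bs$ is a line $\K v$, and $v_i\in\St_{s_i}\setminus\St_{s_i+1}$ for $i\notin F$. By Lemma \ref{flats}, $\dim V_F=|\bs_{E\setminus F}|+1$. Hence
\begin{equation}\label{onto}
V_F\longrightarrow\prod_{i\notin F}\K^{n_i}/\St_{s_i}\quad\text{is onto, with kernel }\K v.
\end{equation}
Consider the birational map $V'\times\P(\K\oplus V_F)\dashrightarrow\overline V$ sending $(u,[\lambda:w])$ to $u+w/\lambda$. Its $i$th component is $[1:u_i]$ for $i\in F$, and $[\lambda:w_i+\lambda u_i]$ otherwise, so it is defined at $(u,[0:v])$. If $(\dot u,\dot\lambda,\dot w)$ is in the kernel of its differential there, then $\dot u=0$, $\dot\lambda=0$, and $\dot w_i\in\K v_i$ for all $i\notin F$. Thus $\dot w\in\K v$ by \eqref{onto}, and the differential is injective. As $\overline V$ is normal, Zariski's main theorem shows that the map is an isomorphism near $(u,[0:v])$.

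Write $y=([f_i])_i$ with $f_i\in\K[t]/(t^{n_i+1})$, and choose $u\in V'$ with $\iota(\pi_F(u))=\pi_F(y)$. In these coordinates, the point above $y$ is $(u,[0:v],y)$. The scheme $Z$ is smooth there exactly when the differential of the $g_{ij}$ is onto. For $i\in F$, the equations just solve for $f_i$, and may be ignored. For $i\notin F$, the differential is
\[
\dot\lambda\,\big(Df_i-(Du_i)f_i\big)-(D\dot w_i)f_i-(Dv_i)\dot f_i\ \in\ (t)/(t^{n_i+1}).
\]
Here $f_i$ has order $m_i=n_i-s_i\geq1$, and $Dv_i$ has order $s_i+1$. The terms in $\dot f$ span $\bigoplus_i(t^{s_i+1})$. Modulo these, the terms in $\dot w$ span the image of $\bigoplus_i(t^{m_i+1})$, by \eqref{onto}. What remains is
\[
\bigoplus_{i\notin F}(t)/(t^{\min(s_i,m_i)+1}).
\]
This space must be spanned by the coefficient of $\dot\lambda$, a single vector whose $i$th component has order exactly $m_i$. That happens if and only if either $s_i=0$ for all $i\notin F$, or exactly one $i\notin F$ has $s_i>0$ and this $i$ has $m_i=1$. This is the stated inequality.
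\end{proof}

\begin{zb}
For $N=1$, the criterion says that $Y$ is normal if and only if $d\leq1$ or $d=n_1$. For instance, with $\theta_j=j$, the plane $a_3=0$ in $\mathbb C^3$ gives Cayley's ruled cubic
\[
3f_0^2f_3-3f_0f_1f_2+f_1^3=0,
\]
which is singular along a line. It is conjectured in \cite[\S5.2]{CSW25} that $Y_V$ is normal whenever the subspaces $V\cap\ker\pi_{E\setminus i}$ span $V$. That hypothesis is automatic for $N=1$, so the conjecture fails as stated.
\end{zb}

\section{Problems}\label{sec:problems}
\subsection{}
For $0<p\leq n$, the space $X^n$ depends on choices of large powers of $p$. Theorem \ref{main} reduces all Chow classes to the integers $\gamma_n(k)$, but we have no closed formula for them in this range. Theorem \ref{algebra} then applies to the varieties $Y_V^\theta$, and not to the equivariant varieties $Y_V$.
\begin{question}
For $0<p\leq n$, find the smallest possible weights of $X^n$, and compute the corresponding integers $\gamma_n(k)$ and the equations of $Y_V$.
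\end{question}

\subsection{}
We have not addressed the problems on resolution of singularities and intersection cohomology in \cite[\S\S5.5--5.6]{CSW25}. The cells, class and Betti numbers of $Y_V^\theta$ do not depend on $\theta$, which suggests the following.
\begin{question}
Does the intersection cohomology of $Y_V^\theta$ depend on $\theta$?
\end{question}

\end{document}
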